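\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{intro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tC}{\widetilde{C}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\divi}{div}

\title[Global Prym-Torelli theorem for cyclic coverings]{Global Prym-Torelli theorem for cyclic coverings of degree divisible by four}
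\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H30, 14H42}
\keywords{Prym variety, Prym map, cyclic coverings, Prym-Torelli, Gauss map}

\begin{document}

\begin{abstract}
Let $n$ be divisible by $4$. We prove that every \'etale cyclic covering of degree $n$ of a smooth curve of genus $g\geq 3$ is determined by its polarised Prym variety, provided that $(g,n)\neq(3,4)$. No generality assumption is made on the curve or on the covering. The main step is to show that the Prym variety of a covering of degree $4$ determines a second order theta divisor on the Prym variety of the intermediate double covering. The covering is then read off from the Gauss map of this divisor.
\end{abstract}

\maketitle

\section{Introduction}

Torelli's theorem recovers every smooth curve from its polarised Jacobian. The known analogues for Prym varieties of \'etale cyclic coverings are weaker. A general double covering of a curve of genus at least $7$ is determined by its Prym variety \cite{FS}, but the tetragonal construction gives exceptions in every genus \cite{Donagi}. Cyclic triple coverings have exceptions too, coming from trigonal curves \cite[\S 9]{Faber}. Statements without exceptions are known for double coverings with at least six branch points \cite{Ikeda,NO}, and for many families of \'etale cyclic coverings of hyperelliptic curves \cite{BNOS,Sh4,ShTheta}. In this paper we prove such a statement for \'etale coverings of arbitrary curves.

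We work over $\mathbb C$. Let $\mathcal R_g[n]$ be the moduli space of connected \'etale cyclic coverings $f:\tC\to C$ of degree $n$ of smooth curves of genus $g$. Equivalently, it parametrises pairs $(C,\langle\eta\rangle)$ with $\eta\in JC$ of order $n$. The Prym variety of $f$ is $P=\Ker(\Nm_f)^0\subset J\tC$, with the polarisation $\Xi$ induced from $J\tC$. This defines the Prym map
\[
\mathcal P_g[n]:\mathcal R_g[n]\longrightarrow \mathcal A_{(n-1)(g-1)}^{(1,\ldots,1,n,\ldots,n)},
\]
where the type has $g-1$ entries equal to $n$.

Bor\'owka, Naranjo, Ortega and Shatsila \cite{BNOS} conjectured that $\mathcal P_g[n]$ is generically injective for $g\geq3$ and $n\geq4$. Bor\'owka and Shatsila \cite{BS} proved generic injectivity for $g\geq7$ and $n\geq3$, and asked whether the maps with $n\geq4$ are injective. Their proof uses the tangent space to the image of the Prym map, so it applies only to general points. As far as we know, the literature contains no pair $(g,n)$ with $g\geq3$ for which $\mathcal P_g[n]$ is shown to be injective. We answer their question for degrees divisible by $4$, leaving out a single pair.

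\begin{intro}[Theorem \ref{thm: main}]
Let $g\geq3$, let $n$ be divisible by $4$, and assume that $(g,n)\neq(3,4)$. Then the Prym map $\mathcal P_g[n]$ is injective.
\end{intro}

In particular, for every $g\geq4$ the global Prym-Torelli theorem holds in degree $4$, the first degree in which it can hold. For $4\mid n$ the theorem also settles the conjecture of \cite{BNOS} in the genera $3\leq g\leq6$ left open in \cite{BS}, apart from the pair $(3,4)$.

The proof works with one Prym variety at a time. A covering of degree $4$ is a tower $\tC\to Y\to C$ of double coverings. Its Prym variety $P$ contains the classical Prym varieties $Q$ of $\tC\to Y$ and $B$ of $Y\to C$, and these meet along $B[2]$. Restrict to $P$ a suitable translate of the Riemann theta function of $\tC$. On $Q$ we get the square of the theta function of $Q$, which depends only on $(P,\Xi)$. On $B$ we get a product of two second order theta functions. Such a product is determined by its values on $B[2]$, even when some theta constants vanish, and we know these values from $Q$. In this way $(P,\Xi)$ determines a reduced second order theta divisor on $B$.

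This divisor belongs to the extended Prym data of Kanev \cite{Kanev}, who recovered double coverings from such data by Andreotti's method \cite{Andreotti}. We follow his approach to recover $Y\to C$, together with the line bundle defining $\tC\to Y$. A covering of higher degree is then reconstructed from its intermediate coverings of degree $4$.

The paper is organised as follows. Section~2 collects facts on the deck group and on double coverings. In Section~3 we extract the divisor from $(P,\Xi)$, and in Section~4 we study its Gauss map. The main theorem is proved in Section~5.

\section{Preliminaries}

We write Picard groups additively and often identify a divisor with its class. For a curve $Z$ we denote by $W_Z\subset\Pic^{g(Z)-1}(Z)$ the Riemann theta divisor. When two coverings are compared, the objects attached to the second one carry a prime.

Let $[f:\tC\to C]\in\mathcal R_g[n]$ with $n\geq3$, and let $\sigma$ generate the deck group. The kernel of the polarisation of $P$ is $K(\Xi)=P\cap f^*JC$, and it has order $n^{2g-2}$. The deck group is recovered by the following result.

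\begin{prop}[{\cite[Proposition 2.1]{BS}, \cite[Proposition 2.1]{BNOS}}]\label{prop: group}
The group of automorphisms of $(P,\Xi)$ that are trivial on $K(\Xi)$ is $\langle\sigma\rangle$ if $C$ is not hyperelliptic. If $C$ is hyperelliptic, it is dihedral of order $2n$ and contains $\langle\sigma\rangle$.
\end{prop}

In both cases $\langle\sigma\rangle$ is the only cyclic subgroup of order $n$. Hence, for any isomorphism $\varphi:(P,\Xi)\to(P',\Xi')$, we can choose the generator $\sigma'$ so that $\varphi\sigma=\sigma'\varphi$. We then call $\varphi$ \emph{equivariant}.

\subsection{\'Etale double coverings}

Let $\pi:Y\to C$ be the \'etale double covering of a curve of genus $g\geq3$ defined by $0\neq\lambda\in JC[2]$. Let $\tau$ be its involution and $B$ its Prym variety. For $N\in\Pic^{2g-2}(Y)$ we put
\[
D_N:=(W_Y-N)|_B,
\]
whenever this restriction is a divisor. We use the following facts from \cite{Mumford}; see also \cite[Chapter 12]{BL}.
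\begin{itemize}
\item[(M1)] The polarisation induced on $B$ is twice a principal one. The group $\Ker\Nm_\pi$ has two components, and $N-\tau N\in B$ if and only if $\deg N$ is even. Moreover $B[2]=\pi^*(\lambda^\perp)$, where $\lambda^\perp\subset JC[2]$ is the orthogonal for the Weil pairing.
\item[(M2)] The line bundles $N$ with $\Nm_\pi N=K_C$ and $h^0(N)$ even form a coset of $B$. For these, $D_N=2\Xi_N$, and $N\mapsto\Xi_N$ is a bijection onto the set of theta divisors of the principal polarisation of $B$.
\item[(M3)] The pullback of $W_Y$ by $\pi^*:\Pic^{g-1}(C)\to\Pic^{2g-2}(Y)$ is the sum of the divisor $W_C$ and its translate by $\lambda$.
\end{itemize}
Since $B$ and $\pi^*JC$ are complementary, the line bundle $\cO(W_Y-N)|_B$ does not change when $N$ is translated by $\pi^*JC$. The same applies to $P$ and $f^*JC$ for any cyclic covering $f$.

We identify $T_0^*B$ with $H^0(K_C+\lambda)$, the space of anti-invariant differentials on $Y$. The Gauss map of a reduced divisor on $B$ then takes values in $|K_C+\lambda|\simeq\PP^{g-2}$. The divisors that we need are images of special subvarieties in the sense of \cite{Beauville}.

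\begin{lem}[cf.\ \cite{Kanev}]\label{lem: reduced}
Let $M\in\Pic^{2g-2}(Y)$ satisfy $\Nm_\pi M=K_C+\lambda$. Then $D_M$ is a reduced divisor. A general point of any of its components has the form $A-M$, with $A$ effective and $h^0(A)=1$. The Gauss map sends this point to the divisor $\Nm_\pi A\in|K_C+\lambda|$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the variety of effective divisors on $Y$ with class in $M+B$. The norm $\Sigma\to|K_C+\lambda|$ is finite, so $\dim\Sigma\leq g-2$. The support of $D_M$ is the image of $\Sigma$, and the fibres of $\Sigma\to B$ are complete linear systems. As $\dim B=g-1$, it follows that $D_M$ is a divisor and that $h^0(A)=1$ at a general point of each component.

At such a point $W_Y$ is smooth, with conormal line $H^0(K_Y-A)$. Let $\omega\in H^0(K_C+\lambda)$ have divisor $\Nm_\pi A$. As a differential on $Y$ it has divisor $A+\tau A$, so it spans this line. It is anti-invariant, hence non-zero on $T_0B$. Thus $D_M$ is smooth at $A-M$, with conormal line spanned by $\omega$.
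\end{proof}

\section{A second order theta divisor determined by the Prym variety}\label{sec: divisor}

In this section $n=4$ and $g\geq3$. We factor $f$ as
\[
\tC\xrightarrow{\ \rho\ }Y=\tC/\langle\sigma^2\rangle\xrightarrow{\ \pi\ }C .
\]
The covering $\pi$ is defined by $\lambda=2\eta$, and $\rho$ is defined by $\mu=\pi^*\eta$. Let $B$ and $Q$ be the Prym varieties of $\pi$ and $\rho$. Since $\Nm_\pi\mu=\lambda\neq0$, we have $\mu\notin B$, so $\rho^*$ embeds $B$ into $P$. Inside $P$ we have
\[
B=\Ker(1+\sigma)^0,\qquad Q=\Ker(1+\sigma^2)^0 .
\]
The polarisation $\Xi$ restricts to four times the principal polarisation of $B$ and to twice that of $Q$. An equivariant isomorphism $P\to P'$ therefore induces polarised isomorphisms $B\to B'$ and $Q\to Q'$.

Our aim is Theorem \ref{thm: divisor}, which says that it also respects a divisor $D_M$ as in Lemma \ref{lem: reduced}. We need three lemmas.

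\begin{lem}\label{lem: fixed}
The fixed group of $\sigma$ on $P$ is $K(\Xi)$. The fixed group of $\sigma$ on $Q$ is $B[2]$; in particular $B[2]\subset Q$.
\end{lem}

\begin{proof}
On $H_1(P,\mathbb C)$ the automorphism $\sigma$ has eigenvalues $i,-1,-i$, each with multiplicity $2g-2$. So $1-\sigma$ has degree $4^{2g-2}$ on $P$ and $2^{2g-2}$ on $Q$. These are the orders of $K(\Xi)$ and $B[2]$, and both groups are fixed by $\sigma$. It remains to check that $B[2]\subset Q$. For $\beta\in\lambda^\perp$ the Weil pairing gives
\[
\langle\pi^*\beta,\mu\rangle=\langle\beta,\Nm_\pi\mu\rangle=\langle\beta,\lambda\rangle=1 .
\]
By (M1), applied to $\pi$ and to $\rho$, we get $\rho^*B[2]\subset\rho^*(\mu^\perp)=Q[2]$.
\end{proof}

The line bundle $\cL=\cO(W_{\tC}-f^*L)|_P$ does not depend on $L\in\Pic^{g-1}(C)$. The next lemma shows that it depends only on $(P,\Xi,\sigma)$.

\begin{lem}\label{lem: bundle}
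Among the line bundles representing $\Xi$, the bundle $\cL$ is the only one all of whose effective divisors are $\sigma$-invariant.
\end{lem}

\begin{proof}
Take $L$ general, so that $f^*L+x\notin W_{\tC}$ for all $x\in K(\Xi)\subset f^*JC$. The divisors
\[
(W_{\tC}-f^*L-x)|_P\in|\cL|,\qquad x\in K(\Xi),
\]
are $\sigma$-invariant and miss the origin. Lift $\sigma$ to $\cL$ so that it acts trivially on the fibre at $0$. The sections defining these divisors are then eigenvectors which do not vanish at $0$, so they are invariant. They span $H^0(\cL)$, because this space is an irreducible representation of the theta group of $\cL$. Hence $\sigma$ preserves every member of $|\cL|$.

Suppose that $t_x^*\cL$ has the same property. For every $D\in|\cL|$ we get $D-x=\sigma(D-x)=D-\sigma x$. So $x-\sigma x$ lies in $K(\Xi)$ and acts trivially on $|\cL|$. The commutator pairing on $K(\Xi)$ is non-degenerate, so $x=\sigma x$. By Lemma \ref{lem: fixed} we have $x\in K(\Xi)$, that is, $t_x^*\cL\simeq\cL$.
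\end{proof}

The third lemma rests on the classical diagonalisation of the multiplication of second order theta functions; compare \cite{Kempf}.

\begin{lem}\label{lem: interpolation}
Let $B$ be any principally polarised abelian variety, let $\Theta$ be a symmetric theta divisor, and put $\cN=\cO(2\Theta)$. If a section $F$ in the image of
\[
H^0(\cN)\otimes H^0(\cN)\to H^0(\cN^{\otimes2})
\]
vanishes at all points of $B[2]$, then $F=0$.
\end{lem}

\begin{proof}
Write $B=\mathbb C^d/(\mathbb Z^d+\Omega\mathbb Z^d)$. For $a,b\in\{0,1\}^d$ put
\[
\theta_{ab}(z)=\theta\!\left[\begin{smallmatrix}a/2\\ b/2\end{smallmatrix}\right]\!(z,\Omega),\qquad
\Theta_a(z)=\theta\!\left[\begin{smallmatrix}a/2\\ 0\end{smallmatrix}\right]\!(2z,2\Omega).
\]
The $\Theta_a$ form a basis of $H^0(\cN)$. Riemann's addition formula gives
\[
\sum_{c\in(\mathbb Z/2)^d}(-1)^{b\cdot c}\,\Theta_c(z)\Theta_{c+a}(z)=\theta_{ab}(0)\,\theta_{ab}(2z).
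\]
The left-hand sides span the image of the multiplication map, so $F=\sum c_{ab}\,\theta_{ab}(0)\theta_{ab}(2z)$ for some constants $c_{ab}$. Evaluate at $z=(p+\Omega q)/2$ with $p,q\in\mathbb Z^d$. After removing a non-zero factor we obtain
\[
\sum_{a,b}(-1)^{a\cdot p+b\cdot q}\,c_{ab}\,\theta_{ab}(0)^2=0 .
\]
By independence of characters, $c_{ab}\theta_{ab}(0)^2=0$ for all $a,b$. Hence $c_{ab}\theta_{ab}(0)=0$ and $F=0$.
\end{proof}

Call a theta characteristic $\kappa$ on $C$ \emph{adapted} if $h^0(\pi^*\kappa)=h^0(\kappa)+h^0(\kappa+\lambda)$ is even. By the Riemann--Mumford relation, the adapted theta characteristics form a coset of $\lambda^\perp$. For an adapted $\kappa$, the theta divisor $\Xi_{\pi^*\kappa}\subset B$ is symmetric, and the line bundle $\pi^*\kappa+\mu$ has norm $K_C+\lambda$.

\begin{thm}\label{thm: divisor}
Let $\varphi:(P,\Xi)\to(P',\Xi')$ be an equivariant isomorphism between the Prym varieties of two coverings in $\mathcal R_g[4]$. There are adapted theta characteristics $\kappa$ and $\kappa'$ such that, for $M=\pi^*\kappa+\mu$ and $M'=\pi'^*\kappa'+\mu'$, the induced isomorphism $B\to B'$ satisfies
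\[
\varphi(\Xi_{\pi^*\kappa})=\Xi_{\pi'^*\kappa'},\qquad \varphi(D_M)=D_{M'} .
\]
\end{thm}

\begin{proof}
Identify $P$ and $P'$ by $\varphi$. Then $B=B'$ and $Q=Q'$, and $\cL\simeq\cL'$ by Lemma \ref{lem: bundle}. Choose adapted $\kappa$ and $\kappa'$. We have $\Nm_\rho f^*\kappa=K_Y$, and
\[
h^0(f^*\kappa)=h^0(\pi^*\kappa)+h^0(\kappa+\eta)+h^0(\kappa-\eta)
\]
is even, because the last two terms are equal by Riemann-Roch. So (M2), applied to $\rho$, gives a theta divisor $\Xi_{f^*\kappa}\subset Q$. It is $\sigma$-invariant, and so is $\Xi_{f'^*\kappa'}$. The two therefore differ by translation by a fixed point of $\sigma$ on $Q$. By Lemma \ref{lem: fixed} and (M1), this point lies in $f'^*(\lambda'^\perp)$. After changing $\kappa'$ we may thus assume that
\begin{equation}\label{eq: sameQ}
\Xi_{f^*\kappa}=\Xi_{f'^*\kappa'} .
\end{equation}

Let $s,s'\in H^0(\cL)$ be the restrictions to $P$ of the equations of $W_{\tC}-f^*\kappa$ and $W_{\tC'}-f'^*\kappa'$. By \eqref{eq: sameQ} they have the same divisor on $Q$. Rescale them so that $s|_Q=s'|_Q$. Then $s-s'$ vanishes on $B[2]\subset Q$.

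On the other hand, (M3) applied to $\rho$ and $\rho'$ gives
\[
\divi(s|_B)=2\Xi_{\pi^*\kappa}+D_M,\qquad \divi(s'|_B)=2\Xi_{\pi'^*\kappa'}+D_{M'} .
\]
The bundle $\cN=\cO(2\Theta)$ is the same for all symmetric theta divisors $\Theta$ of $B$. Since $\mu\in\pi^*JC$ and $\mu'\in\pi'^*JC'$, the divisors $D_M$ and $D_{M'}$ belong to $|\cN|$ as well. So each of $s|_B$ and $s'|_B$ is a product of two sections of $\cN$. Lemma \ref{lem: interpolation} now gives $s|_B=s'|_B$, and hence
\[
2\Xi_{\pi^*\kappa}+D_M=2\Xi_{\pi'^*\kappa'}+D_{M'} .
\]
By Lemma \ref{lem: reduced}, both $D_M$ and $D_{M'}$ equal the sum of the components of odd multiplicity of this divisor. Both assertions follow.
\end{proof}

\begin{rem}
Evaluating $s$ on $B[2]$ in the two ways above gives Schottky--Jung relations for $\rho$. If no even theta constant of $B$ vanishes, one can solve these relations for the equation of $D_M$ by division. Lemma \ref{lem: interpolation} makes the division unnecessary, and this is why special curves need not be excluded.
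\end{rem}

\section{The Gauss map of the divisor}\label{sec: gauss}

In this section $\pi:Y\to C$ is any \'etale double covering with $g\geq4$, and $\Nm_\pi M=K_C+\lambda$. The idea of recovering $\pi$ from the Gauss map of $D_M$, with a separate treatment of hyperelliptic and bielliptic curves, is due to Kanev \cite{Kanev}. His extended Prym data contain two $B[2]$-orbits of such divisors. We need a statement that uses only one divisor and keeps track of the isomorphism and of $M$, so we give full proofs.

Let $\Gamma\subset\PP(T_0B)=\PP^{g-2}$ be the image of $C$ under $|K_C+\lambda|$. Recall that $Y\to\Gamma$ is the projectivised differential of the map $y\mapsto y-\tau y$.

\begin{lem}\label{lem: types}
The covering $\pi$ is of exactly one of the following types.
\begin{itemize}
\item[(I)] The system $|K_C+\lambda|$ is base-point free, $C\to\Gamma$ is birational, and $\deg\Gamma=2g-2$.
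\item[(II)] There is a double covering $\nu:C\to E$ of an elliptic curve with $\lambda=\nu^*\eps$ for some $\eps\in JE[2]$. Then $\Gamma\simeq E$ and $\deg\Gamma=g-1$.
\item[(III)] There is a double covering $\nu:C\to E=\PP^1$ with $\lambda=w_1-w_2$ for two ramification points $w_1,w_2$. Then $|K_C+\lambda|$ has fixed part $w_1+w_2$, $\Gamma\simeq E$ and $\deg\Gamma=g-2$.
\end{itemize}
\end{lem}

\begin{proof}
A point $w$ is a base point if and only if $h^0(\lambda+w)>0$, which leads to (III). Assume that there are no base points, and let $m$ be the degree of $C\to\Gamma$. On the normalisation of $\Gamma$, the bundle $\cO(1)$ has degree $(2g-2)/m$ and exactly $g-1$ sections.

If $m=2$, the normalisation is an elliptic curve by Riemann-Roch and Clifford's theorem. Both $K_C+\lambda$ and $K_C$ are pulled back from it, so we get (II). If $m\geq3$, then $g=4$ and $\Gamma$ is a conic, so $K_C+\lambda=2L$ for a pencil $L$ of degree $3$. In this case $h^0(\pi^*L)=h^0(L)+h^0(K_C-L)\geq4$. This is impossible, since the norm $|\pi^*L|\to|K_C+\lambda|=\PP^2$ is finite.
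\end{proof}

In types (II) and (III), the map $Y\to E$ is Galois with group $\{1,\tau,\alpha,\tau\alpha\}$. We name the involutions so that $\tE=Y/\langle\tau\alpha\rangle$ has the same genus as $E$, and we put $T=Y/\langle\alpha\rangle$. Then $Y$ is the normalisation of $T\times_E\tE$, and $\alpha$ acts trivially on $B$. We write $t\mapsto\bar t$ for the involution of $T$ over $E$. Pullback gives an isogeny
\[
e:R\longrightarrow B
\]
from the Prym variety $R$ of $T\to E$.

In type (II), let $\delta\in\Pic^{g-1}(E)$ be the square root of the branch divisor that defines $\nu$. Then $\tE\to E$ is defined by $\eps$. The covering $T\to E$ has the same branch points as $\nu$ and is defined by $\delta+\eps=\cO_\Gamma(1)$. The kernel of $e$ is generated by the pullback of $\eps$ to $T$.

In type (III), $\tE\to E$ is branched at $\nu(w_1)$ and $\nu(w_2)$, and $T\to E$ at the other $2g$ branch points of $\nu$. Here $e:JT\to B$ is an isomorphism of principally polarised abelian varieties \cite{Mumford}.

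An automorphism of $Y$ which commutes with $\tau$ and acts trivially on $B$ is an automorphism over $\Gamma$. Since $\tau$ acts on $B$ as $-1$, we get
\begin{equation}\label{eq: kernel}
\{u\in\Aut(Y): u\tau=\tau u,\ u_*|_B=\id\}=
\begin{cases}\{1\}&\text{in type (I)},\\ \{1,\alpha\}&\text{in types (II), (III)}.\end{cases}
\end{equation}

Over a dense open set $U\subset|K_C+\lambda|$, the Gauss map of $D_M$ is a finite \'etale covering. By Lemma \ref{lem: reduced}, for $U$ small enough, its fibre over $\Delta$ consists of the effective divisors $A$ with
\[
\Nm_\pi A=\Delta,\qquad A\in M+B,\qquad h^0(A)=1 .
\]
We call these divisors the \emph{sheets} over $\Delta$. The \emph{branch divisor} is the union of the hypersurfaces in $|K_C+\lambda|$ around which the sheets have non-trivial monodromy.

In types (II) and (III), the moving part of $\Delta$ is $\nu^*(z_1+\dots+z_d)$, where $d=\deg\Gamma$. The part of a sheet lying over $z_i$ is either a fibre of $Y\to T$ or a fibre of $Y\to\tE$. Since $h^0(A)=1$,
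\begin{equation}\label{eq: fibres}
\text{a sheet contains at most $g(\tE)$ such fibres of $Y\to\tE$.}
\end{equation}

\begin{lem}\label{lem: branch}
The branch divisor is the union of the dual hypersurface $\Gamma^*$ and finitely many hyperplanes. In type {\rm(II)}, these hyperplanes are exactly the duals of the branch points of $\nu$. In type {\rm(I)}, the monodromy group of the set $\pi^{-1}(\Delta)$ contains the permutation $(p\ q)(\tau p\ \tau q)$ whenever $\pi(p)\neq\pi(q)$.
\end{lem}

\begin{proof}
There is no local monodromy at a hyperplane which meets $\Gamma$ transversally, in smooth points over which $Y\to\Gamma$ is \'etale. So the branch divisor is contained in the union of $\Gamma^*$ and the duals of finitely many points. In type (II) these points are the branch points of $\nu$.

Consider the triples $(p,q,H)$, where $p,q\in Y$ lie over distinct points of $\Gamma\cap H$. They form a $\PP^{g-4}$-bundle over an open subset of $Y\times Y$, hence an irreducible variety. So the monodromy is transitive on the pairs $(p,q)$ belonging to a general $H$. A general tangent hyperplane of $\Gamma$ is simply tangent at one general point and transversal elsewhere \cite[Chapter III, \S1]{ACGH}. A small loop around $\Gamma^*$ therefore exchanges the two points of some pair $(p,q)$, and in type (I) it acts as $(p\ q)(\tau p\ \tau q)$. By transitivity, every pair is exchanged by some conjugate of this loop. This proves the last assertion. Taking $p$ in a sheet $A$ and $q$ outside $A$, we also see that $\Gamma^*$ is in the branch divisor.

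In type (II), a small loop around the dual of a branch point of $\nu$ acts as $\tau\alpha$ on the points over one of the $z_i$. Any $z_i$ occurs for some conjugate loop. By \eqref{eq: fibres}, a sheet contains a fibre of $Y\to T$ over some $z_i$, and $\tau\alpha$ moves this fibre. So the dual of the branch point is in the branch divisor.
\end{proof}

\begin{thm}\label{thm: gauss}
Let $\pi$ and $\pi'$ be \'etale double coverings of curves of genus $g\geq4$, and let $M$ and $M'$ have norms $K_C+\lambda$ and $K_{C'}+\lambda'$. Let $\varphi:B\to B'$ be a polarised isomorphism with $\varphi(D_M)=D_{M'}$. Then there is an isomorphism $\iota:Y\to Y'$ such that
\[
\iota\tau=\tau'\iota,\qquad \iota_*|_B=\varphi,\qquad \iota_*M=M' .
\]
\end{thm}

\begin{proof}
The map $\varphi$ identifies $\PP(T_0B)$ with $\PP(T_0B')$, and it identifies the two Gauss maps. By Lemma \ref{lem: branch} and biduality we have $\Gamma=\Gamma'$. Comparing degrees, we see that the coverings have the same type. Fix a sheet $A$ over a general point. Let $A'$ be the corresponding sheet for $M'$, so that
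\begin{equation}\label{eq: sheets}
\varphi(A-M)=A'-M' .
\end{equation}

\emph{Type} (I). Both $C$ and $C'$ are the normalisation of $\Gamma$, and $K_C+\lambda=\cO(1)=K_{C'}+\lambda'$. So $\lambda=\lambda'$, and there is an isomorphism $\iota:Y\to Y'$ over $\Gamma$. For $p,q\in A$, the monodromy transformation $(p\ q)(\tau p\ \tau q)$ fixes $A$, and hence fixes $\iota^{-1}A'$. Thus $\iota^{-1}A'$ contains all points of $A$ or none of them. Replacing $\iota$ by $\iota\tau$ if necessary, we get $A'=\iota A$.

This equality persists when the sheet moves. By \eqref{eq: sheets}, the homomorphism $\varphi-\iota_*$ takes the constant value $\iota_*M-M'$ on a component of $D_M$. This component has dominant Gauss map, so it does not lie in a translate of a proper abelian subvariety. Hence $\varphi=\iota_*|_B$ and $\iota_*M=M'$.

\emph{Type} (II). By Lemma \ref{lem: branch}, the coverings $T\to E$ and $T'\to E$ have the same branch points. Both are defined by $\cO_\Gamma(1)$, so we can identify them. Identify also $B$ and $B'$ by $\varphi$. We obtain two isogenies $e,e':R\to B$. The maps $t\mapsto e(t-\bar t)$ and $t\mapsto e'(t-\bar t)$ have the same projectivised differential $T\to\Gamma$. As $\Gamma$ is irreducible and non-degenerate, it follows that $de'=c\cdot de$ for a scalar $c$.

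Choose points $t_i\in T$ over the $z_i$. Put $s_i=1$, $-1$ or $0$ according as the part of $A$ over $z_i$ is the fibre over $t_i$, the fibre over $\bar t_i$, or a fibre of $Y\to\tE$. Define $s_i'$ from $A'$ in the same way. The involution $\tau$ acts on $\tE$ as a translation. So, when the hyperplane section moves,
\[
2(A-M)=(1-\tau)(A-M)=\sum_i s_i\,e(t_i-\bar t_i)+\text{const},
\]
and similarly for $A'$. Let $z_i+z_l$ move in its pencil on $E$, keep the other points fixed, and differentiate \eqref{eq: sheets}. We get
\[
(s_i-cs_i')v_i+(s_l-cs_l')v_l=0,
\]
where $v_i,v_l\in T_0B$ are non-zero vectors representing the distinct points $z_i,z_l\in\Gamma$. Hence $s_i=cs_i'$ for all $i$. By \eqref{eq: fibres} some $s_i$ is non-zero, so $c=\pm1$. After composing the identification $T=T'$ with the involution, if necessary, we have $e=e'$ and $s_i=s_i'$ for all $i$.

The equality of the kernels of $e$ and $e'$ gives $\eps=\eps'$. So there is an isomorphism $\iota:Y\to Y'$ over $T$ with $\iota\tau=\tau'\iota$, and $\iota_*|_B=\varphi$. The divisors $\iota A$ and $A'$ can differ only over a point $z_i$ with $s_i=0$. There is at most one such point, and $\alpha$ exchanges the two fibres of $Y\to\tE$ over it. Replacing $\iota$ by $\iota\alpha$ if necessary, we get $\iota A=A'$. Then \eqref{eq: sheets} gives $\iota_*M=M'$.

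\emph{Type} (III). By \eqref{eq: fibres}, we have $A=p+q+(\text{$g-2$ fibres of $Y\to T$})$, with $p,q$ over $w_1,w_2$. By (M1), the only other pair over $w_1,w_2$ which gives classes in $M+B$ is $\tau p,\tau q$. The points $p,\tau p,q,\tau q$ are the ramification points of $Y\to T$. Their sum consists of two fibres of $Y\to\tE\simeq\PP^1$, so it is equivalent to the pullback of the $g^1_2$ of $T$. Denoting by $p_T,q_T\in T$ the images of $p,q$, we obtain
\[
(p+q)-(\tau p+\tau q)=e(x),\qquad x=p_T+q_T-g^1_2\neq0 .
\]
Thus $D_M$ has two components, $\Theta$ and $\Theta-e(x)$. Here $\Theta$ is the theta divisor obtained by pulling back $W_T$ and translating by $p+q-M$.

Label the points of $Y'$ so that $\varphi(\Theta)=\Theta'$. Then $\varphi e(x)=e'(x')$. By the Torelli theorem for hyperelliptic curves, $e'^{-1}\varphi e$ is induced by an isomorphism $v:T\to T'$. Since $v_*x=x'$ and $h^0(p_T+q_T)=1$, the map $v$ sends $\{p_T,q_T\}$ to $\{p'_T,q'_T\}$. The induced map of projective lines therefore matches the branch points of $\tE$ and $\tE'$. So $v$ lifts to $\iota:Y\to Y'$ with $\iota\tau=\tau'\iota$, $\iota_*|_B=\varphi$ and $\iota(p+q)=p'+q'$. It follows that $\Theta'+M'=\iota_*(\Theta+M)=\Theta'+\iota_*M$, and hence $\iota_*M=M'$.
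\end{proof}

\section{Injectivity of the cyclic Prym map for \texorpdfstring{$4\mid n$}{4|n}}

We first combine the two previous sections in degree $4$, keeping the notation of Section~\ref{sec: divisor}.

\begin{prop}\label{prop: four}
Let $g\geq4$, and let $\varphi:(P,\Xi)\to(P',\Xi')$ be an equivariant isomorphism between the Prym varieties of two coverings in $\mathcal R_g[4]$. There is an isomorphism $\iota:Y\to Y'$ with
\[
\iota\tau=\tau'\iota,\qquad\iota_*|_B=\varphi|_B,\qquad\iota_*\mu=\mu' .
\]
\end{prop}

\begin{proof}
Choose $\kappa,\kappa'$ as in Theorem \ref{thm: divisor}, and then $\iota$ as in Theorem \ref{thm: gauss}. We have
\[
\Xi_{\iota_*\pi^*\kappa}=\varphi(\Xi_{\pi^*\kappa})=\Xi_{\pi'^*\kappa'},
\]
so $\iota_*\pi^*\kappa=\pi'^*\kappa'$ by (M2). Subtracting this from $\iota_*M=M'$ gives $\iota_*\mu=\mu'$.
\end{proof}

In genus $3$ we need a substitute for this proposition in one special situation. The notation $T,\tE,\alpha,R,e$ of type (II) still makes sense there, once $\nu$ is given. The map $|K_C+\lambda|$ then factors through $\nu$ and the pencil $|\delta+\eps|$ on $E$.

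\begin{lem}\label{lem: three}
Let $\varphi$ be as in Proposition \ref{prop: four}, but with $g=3$. Assume that $\lambda=\nu^*\eps$ and $\lambda'=\nu'^*\eps'$ for double coverings $\nu,\nu'$ of elliptic curves, and that $T$ and $T'$ are not hyperelliptic. Then there is an isomorphism $\iota:Y\to Y'$ with $\iota\tau=\tau'\iota$, $\iota\alpha=\alpha'\iota$ and $\iota_*|_B=\varphi|_B$.
\end{lem}

\begin{proof}
Choose $\kappa,\kappa'$ as in Theorem \ref{thm: divisor}. The involution $\alpha$ is trivial on $B$, so it fixes $\pi^*\kappa$ by (M2). We first treat the case where $\alpha_*\mu=\mu$ and $\alpha'_*\mu'=\mu'$.

In this case $\alpha$ fixes every class in $M+B$, hence every sheet. So the sheets over $\nu^*(z_1+z_2)$ are pullbacks of divisors $t_1+t_2$ on $T$, with $t_i$ over $z_i$. By (M1), all four such pullbacks lie in $M+B$. Since $T$ is not hyperelliptic, the curve formed by the divisors $t_1+t_2$ maps finitely to $D_M$. So, over a general point, all four pullbacks are sheets.

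As $2M=K_Y$, the sheets given by $t_1+t_2$ and $\bar t_1+\bar t_2$ are opposite points of $B$. The sheets given by $t_1+t_2$ and $t_1+\bar t_2$ have sum $e(t_1-\bar t_1)$. Thus $T$ is birational to the curve of unordered pairs of distinct, non-opposite points in a fibre of the Gauss map. It follows that $\varphi$ induces an isomorphism $v:T\to T'$ commuting with the involutions, and that $\varphi e=e'v_*$ on $R$. In particular $v_*\Ker e=\Ker e'$. So $v$ lifts to the required isomorphism from $Y=T\times_E\tE$ to $Y'$.

It remains to consider the case where, say, $\alpha_*\mu\neq\mu$. Then $\alpha$ acts on $M+B$ as a non-zero translation, so no sheet is $\alpha$-invariant. By \eqref{eq: fibres}, every sheet is the sum of a fibre of $Y\to T$ over a point $t$ and a fibre of $Y\to\tE$. The residual involution of the pencil $|\delta+\eps|$ lifts to $\tE$, so these sums are parametrised by $T\times_E\tE=Y$. Hence $D_M$ is irreducible with normalisation $Y$, and its Gauss map has degree $8$. The same then holds for $D_{M'}$, because the degree would be $4$ if $\alpha'_*\mu'=\mu'$. The normalisation map $h:Y\to B$ satisfies
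\[
2h(y)=e(t-\bar t)+\text{const}=2(y-\tau y)+\text{const},
\]
so $h(y)=y-\tau y+\text{const}$. Let $\iota:Y\to Y'$ be the isomorphism of normalisations induced by $\varphi$. Then $\varphi(1-\tau)=(1-\tau')\iota_*$ on $JY$. So $\iota_*$ maps $\pi^*JC$ onto $\pi'^*JC'$, and therefore $B$ onto $B'$. This gives $\iota\tau=\tau'\iota$ and $\iota_*|_B=\varphi|_B$.

Finally, the automorphisms of $Y$ commuting with $\tau$ and trivial on $B$ act by translations on $D_M$. Their group $G$ thus embeds into $B[2]$. It acts freely on $Y$, which has genus $5$, and the quotient carries the two differentials coming from $B$. If $G=\{1,\alpha\}$, then $\iota\alpha=\alpha'\iota$. Otherwise $|G|=4$ and $T$ is an \'etale double covering of the genus $2$ curve $Y/G$. Then $T$ is hyperelliptic, which we have excluded.
\end{proof}

\begin{thm}\label{thm: main}
Let $g\geq3$, let $n$ be divisible by $4$, and assume that $(g,n)\neq(3,4)$. Then
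\[
\mathcal P_g[n]:\mathcal R_g[n]\longrightarrow \mathcal A_{(n-1)(g-1)}^{(1,\ldots,1,n,\ldots,n)}
\]
is injective.
\end{thm}

\begin{proof}
Write $n=4k$, and let $\varphi:(P,\Xi)\to(P',\Xi')$ be an isomorphism. By Proposition \ref{prop: group} we can take it to be equivariant. If $(g,n)=(3,8)$, we also assume that $C$ and $C'$ are not hyperelliptic. This is harmless: if one is hyperelliptic then so is the other, by Proposition \ref{prop: group}, and $\mathcal P_3[8]$ is injective on coverings of hyperelliptic curves by \cite{BNOS}.

Consider the tower
\[
\tC\xrightarrow{\ \rho\ }Y=\tC/\langle\sigma^{2k}\rangle\xrightarrow{\ \pi\ }X=\tC/\langle\sigma^{k}\rangle .
\]
It is a cyclic covering of degree $4$ of a curve of genus $k(g-1)+1\geq4$, with Prym variety $(1-\sigma^k)P$. We use the notation $B,\tau,\lambda,\mu$ for this tower. By Proposition \ref{prop: four} we can identify $Y=Y'$ and $X=X'$ in such a way that
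\begin{equation}\label{eq: identify}
\mu=\mu',\qquad \varphi\rho^*=\rho'^*\ \text{ on } B .
\end{equation}
Now $\sigma$ and $\sigma'$ generate two groups of order $2k$ acting freely on $Y$. They satisfy $\sigma^k=\sigma'^k=\tau$, and they agree on $B$.

If $\sigma=\sigma'$ on $Y$, then $C=C'$, and $\mu=\mu'$ gives an isomorphism $\tC\simeq\tC'$ over $C$. So the coverings are isomorphic. We assume from now on that $\sigma\neq\sigma'$ on $Y$, and derive a contradiction.

\emph{Step 1: $k$ is even and $\pi$ has type {\rm(II)}.} By \eqref{eq: kernel}, the type is (II) or (III), $\sigma'=\sigma\alpha$, and $\alpha$ commutes with $\sigma$. From $\sigma'^k=\sigma^k$ we see that $k$ is even. In type (III), $\sigma$ would have a fixed point on $\tE\simeq\PP^1$. Then $\sigma^2\neq1$ would have a fixed point on $Y$, which is impossible.

So we have a double covering $\nu:X\to E$ of an elliptic curve with $\lambda\in\nu^*JE$. Let $j$ be its involution. On $X$ we have $\sigma'=\sigma j$. If $\sigma$ fixed a point of $E$, then $\sigma$ or $\sigma'$ would fix a point of $X$ over it. Hence $\sigma$ acts on $E$ as a translation.

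\emph{Step 2: a second covering of degree $4$.} Consider the free involutions $r=\sigma^{k/2}$ and $r'=\sigma'^{k/2}\in\{r,rj\}$ of $X$. They induce the same translation of order $2$ on $E$. Put
\[
X_0=X/\langle r\rangle,\qquad X_0'=X/\langle r'\rangle,\qquad E_0=E/\langle r\rangle .
\]
The coverings $\pi_0:X\to X_0$ and $\pi_0':X\to X_0'$ are pulled back from $E\to E_0$. So they are as in type (II), with $rj$ and $r'j$ in the role of $\alpha$. In particular $j$ acts as $-1$ on their Prym varieties $B_0$ and $B_0'$. The genus of $X_0$ is
\[
g_0=\tfrac k2(g-1)+1\geq3,
\]
with equality only for $(g,n)=(3,8)$.

The coverings $Y\to X_0$ and $Y\to X_0'$ are cyclic of degree $4$. The norm of $\mu$ to $X_0$ is four times a point of order $8$, so it is non-zero. Hence $\rho^*$ maps the Prym variety of $Y\to X_0$ isomorphically onto $(1+\sigma^{2k})(1-\sigma^{k/2})P$, and $\Xi$ pulls back to twice its polarisation. The same holds for $Y\to X_0'$. So $\varphi$ induces an equivariant polarised isomorphism between these two Prym varieties. By \eqref{eq: identify} it is the identity on $B$. It restricts to an isomorphism $\varphi_0:B_0\to B_0'$ with
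\begin{equation}\label{eq: equivariant}
\varphi_0\sigma=\sigma'\varphi_0 .
\end{equation}
By Lemma \ref{lem: fixed} for $Y\to X_0$, we have $\pi^*B_0[2]\subset B$. Therefore
\begin{equation}\label{eq: level}
\varphi_0(\beta)-\beta\in\Ker\pi^*=\{0,\lambda\}\subset\nu^*\Pic(E)\qquad\text{for all }\beta\in B_0[2].
\end{equation}

There is an automorphism $u$ of $X$ such that
\[
ur=r'u,\qquad uj=ju,\qquad u_*|_{B_0}=\varphi_0 .
\]
For $g_0\geq4$ we take the isomorphism of Proposition \ref{prop: four}; it conjugates $rj$ to $r'j$ by \eqref{eq: kernel}. For $g_0=3$ we use Lemma \ref{lem: three}. It applies because then $r=\sigma$ and $r'=\sigma j$, so the curves $T$ and $T'$ are $X/\langle rj\rangle=C'$ and $X/\langle r'j\rangle=C$.

\emph{Step 3: the action of $u$ on the ramification points.} The ramification points of $\nu$ form $2g_0-2$ orbits of $r$. Let $S$ be the sum of two different orbits, lying over the ramification points $p_1,p_2$ of $\nu_0:X_0\to E_0$. Choose $w\in JE_0$ with $2w=\nu_0(p_1)-\nu_0(p_2)$, and put
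\[
\beta_0=p_1-p_2-\nu_0^*w .
\]
Then $2\beta_0=0$ and $\Nm_{\nu_0}\beta_0=0$, so $\beta_0$ is orthogonal to $\nu_0^*JE_0[2]$. By (M1) we get $\pi_0^*\beta_0\in B_0[2]$. This class is congruent to $S$ modulo $\nu^*\Pic(E)$. So \eqref{eq: level} shows that the symmetric difference of $S$ and $u(S)$ has class in $\nu^*\Pic(E)$.

A sum of distinct ramification points has such a class only if it contains none or all of them. Indeed, its defining section is then a $j$-eigenvector in some $H^0(\nu^*N)$. An invariant section vanishes to even order at every ramification point, and an anti-invariant one to odd order. We conclude that
\begin{equation}\label{eq: orbits}
u(S)\ \text{ is $S$ or the complement of $S$ in the ramification divisor of $\nu$.}
\end{equation}

\emph{Step 4: the case $g_0\geq4$.} There are at least six orbits, so \eqref{eq: orbits} gives $u(S)=S$ for all $S$. Hence $u$ preserves every orbit, and one of $u$, $ur$ fixes at least six ramification points. A non-trivial automorphism of $E$ has at most four fixed points, so $u\in\langle r,j\rangle$. Thus $B_0'=B_0$ and $\varphi_0=\pm1$. Now \eqref{eq: equivariant} gives $\sigma=\sigma'=\sigma j=-\sigma$ on $B_0$, a contradiction.

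\emph{Step 5: the case $g_0=3$.} Here $X_0=C$ and $X_0'=C'$ are double coverings of $E_0$ with the same four branch points. They are defined by square roots $\delta_0$ and $\delta_0'$ of the branch divisor. These are different, since $\delta_0'-\delta_0$ defines the connected covering $E\to E_0$. The automorphism $\bar u$ of $E_0$ induced by $u$ lifts to an isomorphism $C\to C'$, so $\bar u_*\delta_0=\delta_0'$. We show that, on the contrary, $\bar u_*\delta_0=\delta_0$.

By \eqref{eq: orbits}, $\bar u$ acts on the four branch points trivially or as a double transposition. In particular $\bar u^2$ fixes them. If $\bar u$ is a translation, it has order at most $2$ and fixes every class of degree $2$. Otherwise $\bar u$ has a fixed point $o$, which we take as the origin. Its order is not $3$ or $6$, since $\bar u^2$ would then have only three fixed points. Its order is not $4$, since $\bar u$ would then act on the four fixed points of $\bar u^2$ as a single transposition. So $\bar u=-1$. The branch points are then the four points of $E_0[2]$, or two pairs of opposite points. In both cases their sum is zero. Hence $\delta_0-2o$ is $2$-torsion and $\bar u_*\delta_0=\delta_0$. This contradiction finishes the proof.
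\end{proof}

\begin{rem}
The theorem concerns isomorphism classes of coverings. We do not claim that $\mathcal P_g[n]$ is an immersion.
\end{rem}

\subsection*{Open questions}
The pair $(g,n)=(3,4)$ is not covered by our argument. Theorem \ref{thm: divisor} still holds there, but the Gauss map of $D_M$ takes values in $\PP^1$, and there is no dual curve to recover.

Our proof does not extend to degrees which are not divisible by $4$. For $n\equiv2\pmod4$, the Prym variety still contains the principally polarised Prym variety of $\tC\to\tC/\langle\sigma^{n/2}\rangle$, but there is no intermediate covering of degree $4$ to produce the divisor $D_M$. For odd $n$, we do not know how to single out a restriction of the theta divisor of $J\tC$ using only $(P,\Xi)$. Such a construction would be a natural first step towards a similar proof in odd degree.

\end{document}
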